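\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{A short proof of strong well-posedness for the two-dimensional
stochastic Navier-Stokes equation on moving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Chen, Pan and Zhang proved that the two-dimensional Navier-Stokes equation with
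multiplicative noise on a moving domain has a unique global strong ($H^1$)
solution. We give a short proof of their theorem under the same hypotheses. By
solving a linear ordinary differential equation, we correct the Piola
transformation so that it preserves the Dirichlet norm. The problem is then posed
in one Gelfand triplet, with one inner product, on the whole time interval.
Banach's fixed point theorem solves a truncated equation, and a Lyapunov function
removes the truncation.

\tableofcontents

\section{Introduction}

Let $\{\OO_t\}_{t\in[0,T]}$ be bounded planar domains in prescribed motion, and let
$\mathcal Q_T=\{(t,x):t\in[0,T],\ x\in\OO_t\}$ be the region they sweep out. We
study the stochastic Navier-Stokes equation
\begin{equation}\label{ns}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla p=\Delta u+\sigma(t,u)\dot W &\text{in }\mathcal Q_T,\\
\operatorname{div}u=0 &\text{in }\mathcal Q_T,\\
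u(t,\cdot)=0 &\text{on }\partial\OO_t,\\
u(0,\cdot)=u_0 &\text{in }\OO_0,
\end{cases}
\end{equation}
for a velocity $u$ and a pressure $p$, driven by a cylindrical Wiener process $W$.

For $\sigma=0$, the usual approach is to pull \eqref{ns} back to $\OO_0$ by the
Piola transformation, which respects incompressibility. See Inoue and Wakimoto
\cite{IW} and Miyakawa and Teramoto \cite{MT}, and Saal \cite{S} for maximal
regularity. For the stochastic equation on a fixed domain, Glatt-Holtz and Ziane
\cite{GZ} constructed global $H^1$ solutions. Kukavica and Vicol \cite{KV} bounded
a doubly logarithmic moment of their $H^1$ norm, and Kukavica, U\u{g}urlu and
Ziane \cite{KUZ} improved this to a single logarithm.

On moving domains, Wang, Zhai and Zhang \cite{WZZ} treated additive noise. The
$H^1$ theorem for multiplicative noise, which is the subject of this paper, is due
to Chen, Pan and Zhang \cite{CPZ}, and theirs is the only earlier proof we know of.
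After the Piola transformation, the natural $H^1$ inner product depends on time.
They therefore use the theory of nonhomogeneous monotone equations of Pan, Wang,
Zhai and Zhang \cite{PWZZ}, which is also the basis of the recent work \cite{RZ} on
the heat equation. They check its nine hypotheses for a cut-off equation, one of
them by a perturbation argument that is limited to a short time interval. They
remove the cut-off by means of the Br\'ezis-Gallou\"et inequality. Finally, they
restart from successive reference domains, bound the lengths of the intervals from
below, and join the pieces with the Yamada-Watanabe theorem.

Our proof removes the time dependence of the inner product at the outset. It has
three steps.
\begin{enumerate}
\item Let $R_t$ be the Piola map from $\OO_0$ to $\OO_t$ and $A_t$ the Stokes
operator of $\OO_t$. The operator $L_t=R_t^*A_tR_t$ is a product of isomorphisms,
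so it is invertible for every $t$. We solve $\dot U=-\frac12L^{-1}\dot L\,U$ and
find that $J_t=R_tU_t$ preserves the Dirichlet norm. The new unknown is
$w=J_t^{-1}u$.
\item We move a large multiple of $A_0w$ to the left side of the equation for $w$,
and compose the remaining drift with a nearest-point projection onto an $H^1$ ball.
The modified equation is solved on $[0,T]$ by a single contraction.
\item The Lyapunov function
$\log(1+\|\nabla u\|_{L^2}^2)+\kappa(1+\|u\|_{L^2}^2)^2$ shows that the solution is
unlikely to leave a large ball.
\end{enumerate}
We use no result from \cite{CPZ} or \cite{PWZZ}, and we never subdivide $[0,T]$.
The only SPDE whose solvability we quote is the linear Stokes equation with
additive noise on the fixed domain $\OO_0$.

Several ideas are borrowed. The Gelfand triplet, the operators $M_t$ and $L_t$
below, and the plan of truncating and then proving a logarithmic bound all appear
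in \cite{CPZ}. Conjugating $A_t$ by the Piola map is familiar from the deterministic
theory \cite{S}. The equation for $U$ is parallel transport for a metric
connection; compare Kato's transformation functions \cite[Chapter II, \S4]{Kato}
and, for time-dependent inner products, \cite{Mo}. Turning a coercive operator into
a contraction is Zarantonello's device \cite{Z}, and truncation by a retraction
onto a ball is standard. Step 3 is the estimate of \cite{KUZ}, arranged as a
Khasminskii non-explosion test. What we add is the observation that the parallel
transport acts on $L^2_\sigma$, $H^1_{0,\sigma}$ and $H^2\cap H^1_{0,\sigma}$
simultaneously, and a choice of norm for the projection that keeps the contraction
constant below one.

Section \ref{sec:pre} collects the properties of the Piola map, and Section
\ref{sec:main} states the theorem. Steps 1 and 2 are carried out in Section
\ref{sec:mod}. Section \ref{sec:global} contains uniqueness and Step 3. The facts
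about the linear equation are recalled in the Appendix.

\medskip
We use the following conventions.

(i) Constants $C$ may change between occurrences. They depend only on the data of
the problem, and never on $t$, $\omega$ or the truncation level $n$.

(ii) $\mathcal L(E)$ is the space of bounded operators on $E$, and a dot denotes a
time derivative. The subscript $t$ is sometimes omitted.

(iii) Fields on $\OO_t$ are extended by zero and regarded as elements of
$\LL=L^2(\R^2;\R^2)$. Spatial derivatives are taken in $\OO_t$, before extension.
We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner product and norm, and
$\|u\|=|\nabla u|$.

(iv) For a sequence of fields $h=(h_k)_{k\ge1}$, we put $|h|^2=\sum_k|h_k|^2$, and
likewise for other norms.

\section{Preliminaries}\label{sec:pre}

The geometric assumptions are those of \cite{CPZ}. Each $\OO_t\subset\R^2$ is a
bounded $C^3$ domain, and there is a map $r:[0,T]\times\overline{\OO}_0\to\R^2$
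with the following properties:
\begin{itemize}
\item[(i)] $r(t,\cdot)$ is a $C^3$ diffeomorphism of $\OO_0$ onto $\OO_t$, with
inverse $\bar r(t,\cdot)$;
\item[(ii)] $\partial_t^j\partial_y^\alpha r$ is continuous on
$[0,T]\times\overline{\OO}_0$ for $j\le2$ and $|\alpha|\le3$;
\item[(iii)] the Jacobian matrix $\nabla r=(\partial r_i/\partial y_j)_{i,j}$ has
determinant $1$.
\end{itemize}
Put
\[
V_t=\{u\in H^1_0(\OO_t)^2:\operatorname{div}u=0\},\qquad
D_t=V_t\cap H^2(\OO_t)^2,
\]
with the norms $\|\cdot\|$ and $\|\cdot\|_{H^2}$. Let $H_t=L^2_\sigma(\OO_t)$ be the
closure of $V_t$ in $\LL$, let $P_t$ be the orthogonal projection of $\LL$ onto
$H_t$, and let $A_t=-P_t\Delta$. We need the classical theory of the Stokes
operator on a single bounded domain \cite[Chapter I, \S\S1--2]{T}: smooth compactly
supported divergence-free fields are dense in $V_t$, the map $A_t:D_t\to H_t$ is an
isomorphism, and
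\begin{equation}\label{form}
(A_tu,v)=(\nabla u,\nabla v),\qquad u\in D_t,\ v\in V_t.
\end{equation}
We write $H,V,D,A$ for $H_0,V_0,D_0,A_0$. Thus $|A\cdot|$ is an equivalent norm on
$D$. The path space is
\[
\XX=C([0,T];V)\cap L^2(0,T;D).
\]

On $\OO_0$ we have Poincar\'e's inequality, Ladyzhenskaya's inequality
$\|g\|_{L^4}^2\le C|g|\,\|g\|_{H^1}$ for $g\in H^1$, and the embedding
$W^{1,4}\subset L^\infty$. By (iii), $(\nabla r)^{-1}$ is the adjugate of
$\nabla r$. Hence composition with $r$ preserves $L^p$ norms and changes the length
of gradients by factors bounded above and below. The three inequalities therefore
hold on $\OO_t$ uniformly in $t$, and for $u\in D_t$ they give
\begin{equation}\label{interp}
|u|\le C\|u\|,\qquad \|u\|_{L^4}^2\le C|u|\,\|u\|,\qquad
\|u\|_{L^\infty}^2+\|\nabla u\|_{L^4}^2\le C\|u\|\,\|u\|_{H^2}.
\end{equation}

The Piola map sends a field $v$ on $\OO_0$ to the field $R_tv$ on $\OO_t$ defined by
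\begin{equation}\label{piola}
(R_tv)(r(t,y))=\nabla r(t,y)\,v(y).
\end{equation}
Let $R_t^*:\LL\to H$ be the adjoint of $R_t:H\to\LL$.

\begin{lemma}\label{lem:piola}
{\rm(i)} $R_t$ maps $H,V,D$ isomorphically onto $H_t,V_t,D_t$, respectively. The
norms of these maps and of their inverses are bounded in $t$.

{\rm(ii)} For $v\in V$, the map $t\mapsto R_tv$ belongs to $C^1([0,T];\LL)$, and
$|\dot R_tv|\le C\|v\|$.

{\rm(iii)} The operators $M_t=R_t^*R_t:H\to H$ and $L_t=R_t^*A_tR_t:D\to H$ are
isomorphisms, and they are $C^1$ in $t$ in the operator norm.
\end{lemma}

\begin{proof}
(i) Multiplication by $(\nabla r)^{\pm1}$ and composition with $r$ or $\bar r$ are
bounded on $L^2$, $H^1_0$ and $H^2$, uniformly in $t$. For $\phi\in C^1_c(\OO_t)$, a
change of variables gives $(R_tv,\nabla\phi)=(v,\nabla(\phi\circ r))$. So $R_tv$ is
divergence-free exactly when $v$ is. This proves the claim for $V$ and $D$, and the
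claim for $H$ follows by taking closures.

(ii) If $v\in V$ is smooth with compact support, then $(t,x)\mapsto R_tv(x)$ is
$C^1$ with compact support in $[0,T]\times\R^2$. Differentiating \eqref{piola} in
time, we get
\begin{equation}\label{Rdot}
(\dot R_tv)\circ r=(\partial_t\nabla r)\,v-\big((\nabla R_tv)\circ r\big)\,\partial_tr.
\end{equation}
Hence $\|R_\cdot v\|_{C^1([0,T];\LL)}\le C\|v\|$, and (ii) follows by density.

(iii) By (i), $R_t^*=R_t^*P_t$ and $R_t^*:H_t\to H$ is an isomorphism. Thus $M_t$
and $L_t$ are products of isomorphisms. A change of variables gives
\begin{equation}\label{Rstar}
R_t^*g=P_0\big[(\nabla r)^\top(g\circ r)\big].
\end{equation}
Therefore $M_tv=P_0[(\nabla r)^\top\nabla r\,v]$ and
$L_tv=-P_0[(\nabla r)^\top(\Delta R_tv)\circ r]$. By the chain rule, the brackets
are differential operators in $v$ of orders $0$ and $2$, whose coefficients are
polynomials in the $\partial_y^\alpha r$ with $|\alpha|\le3$. These coefficients
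belong to $C^1([0,T];L^\infty(\OO_0))$.
\end{proof}

Differentiating $(M_tv,\psi)=(R_tv,R_t\psi)$, we obtain
\begin{equation}\label{Mdot}
(\dot M_tv,\psi)=(\dot R_tv,R_t\psi)+(R_tv,\dot R_t\psi),\qquad v,\psi\in V.
\end{equation}

\section{Statement of the main result}\label{sec:main}

Fix a filtered probability space $(\Omega,\mathcal F,\{\mathcal F_t\},\PP)$
satisfying the usual conditions. Let $W=(\beta^k)_{k\ge1}$ be a sequence of
independent $\{\mathcal F_t\}$-Brownian motions, and write
$h\,dW=\sum_kh_k\,d\beta^k$. The noise coefficient $\sigma=(\sigma_k)_{k\ge1}$
consists of maps $\sigma_k(t,\cdot):V_t\to V_t$. As is needed for the stochastic
integral to be defined, $(t,v)\mapsto R_t^{-1}\sigma_k(t,R_tv)$ is understood to be
measurable. We assume that, for some nonnegative $f\in L^1(0,T)$, for a.e.\ $t$ and
all $u,u'\in V_t$,
\begin{align}
\|\sigma(t,u)-\sigma(t,u')\|_{H^1}^2&\le f(t)\|u-u'\|_{H^1}^2,\label{s1}\\
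\|\sigma(t,u)\|_{H^1}^2&\le f(t)\big(1+\|u\|_{H^1}^2\big),\label{s2}\\
|\sigma(t,u)-\sigma(t,u')|^2&\le f(t)|u-u'|^2.\label{s3}
\end{align}
A \emph{test field} is a field $\varphi(t)=R_t\psi(t)$, where
$\psi\in C^2_c([0,T]\times\OO_0;\R^2)$ is divergence-free. The next definition is
that of \cite{CPZ}.

\begin{definition}\label{def}
A process $u$ with $u(t)\in V_t$ is a \emph{strong solution} of \eqref{ns} if:
\begin{itemize}
\item[(i)] $R^{-1}u\in\XX$ almost surely, and
$\E\big[\sup_{t\le T}|u(t)|^2+\int_0^T\|u(t)\|_{H^1}^2\,dt\big]<\infty$;
\item[(ii)] $R^{-1}u$ is a predictable $V$-valued process;
\item[(iii)] for each test field $\varphi$ and each $t\in[0,T]$, almost surely,
\begin{align}
(u(t),\varphi(t))-(u_0,\varphi(0))
&=\int_0^t\big[(\Delta u,\varphi)+(u,\partial_s\varphi)
  +((u\cdot\nabla)\varphi,u)\big]\,ds\nonumber\\
&\quad+\sum_k\int_0^t(\sigma_k(s,u),\varphi)\,d\beta^k_s.\label{weak}
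\end{align}
\end{itemize}
\end{definition}

\begin{theorem}[Chen, Pan and Zhang \cite{CPZ}]\label{main}
Let $u_0\in V$, and let $\sigma$ satisfy \eqref{s1}--\eqref{s3}. Then \eqref{ns} has
a strong solution on $[0,T]$, and any two strong solutions are indistinguishable.
\end{theorem}

The proof occupies the next two sections. Proposition \ref{prop:equiv} replaces
\eqref{ns} by an equivalent equation on $\OO_0$, and Proposition \ref{prop:mod}
solves a modified version of that equation. Lemma \ref{lem:uniq} gives uniqueness,
and Lemma \ref{lem:lyap} allows us to remove the modification.

\section{Well-posedness of the modified equation}\label{sec:mod}

We first construct the change of unknown. We then derive the equation for the new
unknown, and finally truncate and solve it.

\subsection{An isometric correction of the Piola transformation}

\begin{lemma}\label{lem:J}
There are invertible operators $U_t$ on $H$, with
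$U,U^{-1}\in C^1([0,T];\mathcal L(H))$, such that $w\mapsto Uw$ is a bijection of
$\XX$ and $J_t=R_tU_t$ has the following properties. It satisfies the conclusions
of Lemma {\rm\ref{lem:piola}(i)}, $J_0$ is the identity, and
\begin{align}
\|J_tw\|&=\|w\|, &&w\in V,\label{iso}\\
(J_tg,A_tJ_tw)&=(g,Aw), &&g\in H,\ w\in D.\label{dual}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:piola}(iii), $\Gamma_t=-\frac12L_t^{-1}\dot L_t$ is continuous in
$t$ with values in $\mathcal L(D)$. For $v,v'\in D$, \eqref{form} gives
$(L_tv,v')=(\nabla R_tv,\nabla R_tv')$. So $L_t$ is symmetric on $D$, and hence so
is $\dot L_t$. It follows that
\[
(L_t^{-1}\dot L_tv,g)=(\dot L_tv,L_t^{-1}g)=(v,\dot L_tL_t^{-1}g),
\qquad v\in D,\ g\in H.
\]
Thus $\Gamma_t$ is the restriction to $D$ of $-\frac12(\dot L_tL_t^{-1})^*$, which
is continuous in $t$ with values in $\mathcal L(H)$. The linear equation
\[
\dot U_t=\Gamma_tU_t,\qquad U_0=R_0^{-1},
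\]
can therefore be solved on $[0,T]$ both in $\mathcal L(D)$ and in $\mathcal L(H)$.
In each space the solution is $C^1$ and has a $C^1$ inverse, which solves
$\dot Z=-Z\Gamma$, $Z_0=R_0$. By uniqueness in $H$, the two solutions agree on $D$.
Hence $J_t$ maps $H$ onto $H_t$ and $D$ onto $D_t$ isomorphically, with uniform
bounds.

For $w\in D$,
\[
\frac{d}{dt}\|J_tw\|^2=\frac{d}{dt}(LUw,Uw)=(\dot LUw,Uw)+2(L\Gamma Uw,Uw)=0.
\]
This proves \eqref{iso} on $D$. Since $D$ and $D_t$ are dense in $V$ and $V_t$, the
map $J_t$ is an isometry of $V$ onto $V_t$. Polarization and \eqref{form} give
\eqref{dual} for $g\in V$, and density gives it for $g\in H$.

Finally, $U_t=R_t^{-1}J_t$ and its inverse are uniformly bounded on $V$ and
strongly continuous on the dense subspace $D$. They are therefore strongly
continuous on $V$. Being also bounded on $D$, they preserve $\XX$.
\end{proof}

Taking $g=Aw$ in \eqref{dual} gives $|Aw|\le C|A_tJ_tw|$. Consequently,
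\begin{equation}\label{norms}
|Aw|,\quad |A_tJ_tw|,\quad \|J_tw\|_{H^2}
\quad\text{are equivalent norms on $D$, uniformly in $t$.}
\end{equation}
For $w\in V$ we put $\dot J_tw=\dot R_tU_tw+R_t\dot U_tw$. Lemma
\ref{lem:piola}(ii) gives $|\dot J_tw|\le C\|w\|$.

\subsection{Equivalence of solutions}

Formally, substituting $u=J_tw$ into \eqref{ns} gives
\begin{equation}\label{eqw}
dw=B(t,w)\,dt+G(t,w)\,dW,\qquad w(0)=u_0,
\end{equation}
where
\begin{gather*}
B(t,w)=-J_t^{-1}\big[A_tJ_tw+P_tN(t,w)\big],\qquad
N(t,w)=(J_tw\cdot\nabla)J_tw+\dot J_tw,\\
G_k(t,w)=J_t^{-1}\sigma_k(t,J_tw).
\end{gather*}
Let $\tau\le T$ be a stopping time. We say that $w$ \emph{solves \eqref{eqw} up to
$\tau$} if it is adapted, has paths in $\XX$, and almost surely satisfies the
integral form of \eqref{eqw} in $H$ for all $t\le\tau$. When $\tau=T$ we simply say
that $w$ solves \eqref{eqw}.

We record the bounds on the coefficients. By \eqref{s1}, \eqref{s2}, \eqref{iso}
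and Poincar\'e's inequality,
\begin{equation}\label{G}
\|G(t,w)-G(t,w')\|^2\le Cf(t)\|w-w'\|^2,\qquad
\|G(t,w)\|^2\le Cf(t)(1+\|w\|^2).
\end{equation}
For $u,u'\in D_t$, H\"older's inequality gives
\[
|(u\cdot\nabla)u-(u'\cdot\nabla)u'|
\le\|u-u'\|_{L^\infty}\|u\|+\|u'\|_{L^4}\|\nabla(u-u')\|_{L^4}.
\]
Hence, by \eqref{interp}, \eqref{iso} and \eqref{norms}, for $w,w'\in D$ and
$z=w-w'$,
\begin{equation}\label{N}
|N(t,w)-N(t,w')|\le C(1+\|w\|+\|w'\|)\,\|z\|^{1/2}|Az|^{1/2}.
\end{equation}
Since $M_tU_t=R_t^*J_t$ and $R_t^*=R_t^*P_t$, we also have
\begin{equation}\label{JP}
J_t^{-1}P_t=(M_tU_t)^{-1}R_t^*.
\end{equation}
Together with \eqref{Rdot} and \eqref{Rstar}, this shows that
$B:[0,T]\times D\to H$ is continuous. By \eqref{N} with $w'=0$, we have
$B(\cdot,w)\in L^2(0,T;H)$ for $w\in\XX$. So all integrals in \eqref{eqw} are well
defined.

\begin{proposition}\label{prop:equiv}
Let $w$ be an adapted process with paths in $\XX$. Then $u=Jw$ satisfies Definition
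{\rm\ref{def}(iii)} if and only if $w$ solves \eqref{eqw}.
\end{proposition}

\begin{proof}
Put $v=Uw$, so that $u=Rv$, and put $b=\Delta u-(u\cdot\nabla)u$. For a test field
$\varphi=R\psi$ we have
\[
(u,\varphi)=(Mv,\psi),\qquad \partial_t\varphi=R\dot\psi+\dot R\psi,\qquad
((u\cdot\nabla)\varphi,u)=-((u\cdot\nabla)u,\varphi).
\]
By \eqref{Mdot}, identity \eqref{weak} therefore reads
\[
d(Mv,\psi)=\big[(Mv,\dot\psi)+\big(\dot Mv+R^*(b-\dot Rv),\psi\big)\big]\,dt
+\sum_k(R^*\sigma_k(t,u),\psi)\,d\beta^k,
\]
with initial value $(R_0^*u_0,\psi(0))$. This holds for all $\psi$ if and only if
\begin{equation}\label{eqM}
d(Mv)=\big[\dot Mv+R^*(b-\dot Rv)\big]\,dt+R^*\sigma(t,u)\,dW,\qquad
M_0v(0)=R_0^*u_0,
\end{equation}
holds in $H$. Indeed, for one direction take time-independent $\psi$ from a
countable set that is dense in $H$, and use continuity in $t$. The other direction
is the product rule.

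Now $Mv=(MU)w$, and $MU$ is $C^1$ in $\mathcal L(H)$ with a $C^1$ inverse. Its
derivative applied to $w$ is $\dot Mv+R^*R\dot Uw$. By the product rule,
\eqref{eqM} is equivalent to
\[
dw=(MU)^{-1}R^*\big[(b-\dot Jw)\,dt+\sigma(t,u)\,dW\big],\qquad w(0)=u_0.
\]
In view of \eqref{JP}, this is \eqref{eqw}.
\end{proof}

\subsection{Solving the modified equation}

For $n\ge1$, let $K_n=\{w\in D:\|w\|\le n\}$.

\begin{lemma}\label{lem:lip}
There are constants $\lambda>0$, $q\in(0,1)$ and $C_n>0$ such that the map
$F(t,w)=\lambda Aw+B(t,w)$ and the norm $[z]_n$ given by
$[z]_n^2=q\lambda|Az|^2+C_n\|z\|^2$ satisfy
\begin{equation}\label{lip}
\lambda^{-1}|F(t,w)-F(t,w')|^2\le[w-w']_n^2,\qquad t\in[0,T],\ w,w'\in K_n.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_t=J_t^{-1}A_tJ_t$. By \eqref{dual} and \eqref{norms}, there are constants
$0<c_0<c_1$ such that, for $z\in D$,
\[
(S_tz,Az)=|A_tJ_tz|^2\ge c_0|Az|^2,\qquad |S_tz|\le c_1|Az|.
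\]
Take $\lambda=c_1^2/c_0$ and $\theta=(1-c_0^2/c_1^2)^{1/2}<1$. Then
\[
|\lambda Az-S_tz|^2\le(\lambda^2-2\lambda c_0+c_1^2)|Az|^2=\theta^2\lambda^2|Az|^2.
\]
For $w,w'\in K_n$ and $z=w-w'$, this and \eqref{N} yield
\[
|F(t,w)-F(t,w')|\le\theta\lambda|Az|+Cn\|z\|^{1/2}|Az|^{1/2}.
\]
Fix $q\in(\theta^2,1)$, square both sides, and apply Young's inequality.
\end{proof}

The norm $[\cdot]_n$ is an equivalent Hilbert norm on $D$, and $K_n$ is closed and
convex in $D$. Let $\pi_n:D\to K_n$ be the nearest-point projection \emph{for this
norm}. It fixes $K_n$ and is $1$-Lipschitz for $[\cdot]_n$. Hence
$F_n(t,w)=F(t,\pi_nw)$ satisfies \eqref{lip} for all $w,w'\in D$. Put
$\gamma_n(t)=C_n+Cf(t)$, with $C$ from \eqref{G}, so that $\gamma_n\in L^1(0,T)$.
For all $w,w'\in D$ and $z=w-w'$ we obtain
\begin{equation}\label{key}
\lambda^{-1}|F_n(t,w)-F_n(t,w')|^2+\|G(t,w)-G(t,w')\|^2
\le q\lambda|Az|^2+\gamma_n(t)\|z\|^2.
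\end{equation}
The modified equation is
\begin{equation}\label{mod}
dw+\lambda Aw\,dt=F_n(t,w)\,dt+G(t,w)\,dW,\qquad w(0)=u_0.
\end{equation}
It coincides with \eqref{eqw} as long as $\|w\|\le n$.

\begin{proposition}\label{prop:mod}
For each $n$, equation \eqref{mod} has an adapted solution $w_n$ on $[0,T]$ with
paths in $\XX$.
\end{proposition}

\begin{proof}
For a progressively measurable $D$-valued process $\xi$, set
\[
e_\xi(t)=\E\Big[\|\xi(t)\|^2+\lambda\int_0^t|A\xi|^2ds\Big].
\]
Choose $\mu>0$ with $q+\mu^{-1}<1$, and let
$\rho(t)=\exp(\mu\int_0^t\gamma_n\,ds)$. Identify processes that agree
$dt\otimes\PP$-almost everywhere. Those for which
\[
\|\xi\|_{\mathcal Y}^2=\operatorname*{ess\,sup}_{t\le T}\,e_\xi(t)/\rho(t)
\]
is finite form a Banach space $\mathcal Y$. It is the progressively measurable part
of $L^\infty(0,T;L^2(\Omega;V))\cap L^2((0,T)\times\Omega;D)$.

Let $\xi\in\mathcal Y$. Since $F_n(t,0)=0$, the bounds \eqref{key} and \eqref{G}
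show that $g=F_n(\cdot,\xi)$ and $h=G(\cdot,\xi)$ satisfy the hypothesis of
Proposition \ref{prop:lin}(i). Let $\Phi\xi\in\mathcal Y$ be the solution of
$dw+\lambda Aw\,dt=g\,dt+h\,dW$ with $w(0)=u_0$. Applying the linear energy
inequality \eqref{energy} to $\Phi\xi-\Phi\xi'$, and then \eqref{key}, we get
\[
e_{\Phi\xi-\Phi\xi'}(t)\le q\,e_{\xi-\xi'}(t)+\int_0^t\gamma_ne_{\xi-\xi'}\,ds
\le(q+\mu^{-1})\,\rho(t)\,\|\xi-\xi'\|_{\mathcal Y}^2
\]
for a.e.\ $t$. So $\Phi$ is a contraction. If $\xi$ is its fixed point, then
$w_n=\Phi\xi$ has paths in $\XX$ and solves \eqref{mod}.
\end{proof}

\section{Well-posedness of the stochastic Navier-Stokes equation on
\texorpdfstring{$[0,T]$}{[0,T]}}\label{sec:global}

We begin with uniqueness, in a local form that is also needed for existence.

\begin{lemma}\label{lem:uniq}
If $w$ and $w'$ solve \eqref{eqw} up to $\tau$, then almost surely $w=w'$ on
$[0,\tau]$.
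\end{lemma}

\begin{proof}
Let $z=w-w'$ and
\[
\eta_n=\tau\wedge\inf\Big\{t:\|w(t)\|+\|w'(t)\|+\int_0^t|Az|^2ds\ge n\Big\}.
\]
Both processes satisfy \eqref{mod} up to $\eta_n$. Apply \eqref{energy} at time
$t\wedge\eta_n$ and use \eqref{key}. The terms containing $|Az|^2$ are finite, and
they can be dropped because $q<1$. This leaves
\[
\E\|z(t\wedge\eta_n)\|^2\le\int_0^t\gamma_n(s)\,\E\|z(s\wedge\eta_n)\|^2ds.
\]
By Gronwall's lemma and continuity, $z=0$ on $[0,\eta_n]$. Almost surely
$\eta_n=\tau$ for large $n$.
\end{proof}

If $u$ is a strong solution of \eqref{ns}, then $J^{-1}u=U^{-1}R^{-1}u$ solves
\eqref{eqw}, by Lemma \ref{lem:J} and Proposition \ref{prop:equiv}. The uniqueness
in Theorem \ref{main} follows.

We turn to existence. For integers $n>\|u_0\|$, let $w_n$ be given by Proposition
\ref{prop:mod}, and put
\[
u_n=Jw_n,\qquad \tau_n=T\wedge\inf\{t:\|w_n(t)\|\ge n\}.
\]
Then $w_n$ solves \eqref{eqw} up to $\tau_n$. The following estimate adapts the
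fixed-domain computation of \cite{KUZ}.

\begin{lemma}\label{lem:lyap}
There is a constant $C$, independent of $n$, such that
\begin{equation}\label{moment}
\E\Big[\log\big(1+\|u_n(\tau_n)\|^2\big)+\sup_{t\le\tau_n}|u_n(t)|^2
+\int_0^{\tau_n}\|u_n\|^2dt\Big]\le C.
\end{equation}
\end{lemma}

\begin{proof}
We work on $[0,\tau_n]$, write $w,u,\sigma$ for $w_n,u_n,\sigma(t,u_n)$, and set
\[
X=\|u\|^2=\|w\|^2,\qquad Y=1+|u|^2=1+(M_tU_tw,U_tw).
\]
Comparing $\sigma(t,u)$ with $\sigma(t,0)$ and using \eqref{s2} and \eqref{s3}, we
get
\begin{equation}\label{growth}
|\sigma(t,u)|^2\le2f(t)(1+|u|^2)=2fY.
\end{equation}

First apply the ordinary It\^o formula in the Hilbert space $H$ to $Y$. By
\eqref{Mdot}, the time dependence of $M$ and $U$ contributes $2(\dot Jw,u)\,dt$.
Since $((u\cdot\nabla)u,u)=0$, the drift of $w$ contributes
$2(JB(t,w),u)\,dt=-2[X+(\dot Jw,u)]\,dt$. The terms containing $\dot J$ cancel, so
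\begin{equation}\label{dY}
dY=(-2X+|\sigma|^2)\,dt+d\mathcal M,\qquad
d\mathcal M=2\sum_k(u,\sigma_k)\,d\beta^k.
\end{equation}
By \eqref{growth}, $d\langle\mathcal M\rangle\le8fY^2dt$. Hence the drift of $Y^2$
is at most $-4XY+12fY^2$.

Next, by \eqref{ito} and \eqref{dual}, the drift of $X$ is
\[
2(B(t,w),Aw)+\|G(t,w)\|^2=-2|A_tu|^2-2(N(t,w),A_tu)+\|G(t,w)\|^2.
\]
By \eqref{interp} and \eqref{norms},
\[
|N(t,w)|\le\|u\|_{L^4}\|\nabla u\|_{L^4}+C\|w\|
\le C|u|^{1/2}\|u\|\,|A_tu|^{1/2}+C\|u\|.
\]
Young's inequality and \eqref{G} now bound the drift of $X$ by
$\kappa X^2Y+C(1+f)(1+X)$, with a constant $\kappa\ge1$ independent of $n$. Since
the logarithm is concave, the drift of $\log(1+X)$ is at most $\kappa XY+C(1+f)$.

It follows that the drift of
\[
\Lambda=\log(1+X)+\kappa Y^2\ge1
\]
is at most $-3\kappa XY+C(1+f)\Lambda\le-X+C(1+f)\Lambda$. The processes $X$ and $Y$
are bounded on $[0,\tau_n]$ and $f\in L^1$, so the stopped stochastic integrals are
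martingales. Taking expectations and applying Gronwall's lemma, we obtain
\[
\E\Lambda(t\wedge\tau_n)+\E\int_0^{t\wedge\tau_n}X\,ds\le C,\qquad t\in[0,T].
\]
This bounds the first and third terms of \eqref{moment}. It also gives
$\E\int_0^{\tau_n}fY^2ds\le C$. By \eqref{dY} and Doob's inequality,
\[
\E\sup_{t\le\tau_n}Y(t)\le Y(0)+2\,\E\int_0^{\tau_n}fY\,ds
+2\Big(8\,\E\int_0^{\tau_n}fY^2ds\Big)^{1/2}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
For $m>n$, Lemma \ref{lem:uniq} gives $w_m=w_n$ on $[0,\tau_n\wedge\tau_m]$. Thus
$\|w_m\|\le n<m$ on that interval, which forces $\tau_n\le\tau_m$. On the event
$\{\tau_n<T\}$ we have $\|u_n(\tau_n)\|=n$, so \eqref{moment} gives
\[
\PP(\tau_n<T)\le\frac{C}{\log(1+n^2)}\longrightarrow0.
\]
Hence, almost surely, $\tau_n=T$ for all large $n$, and the paths $w_n$ are
eventually independent of $n$. Their limit $w$ is adapted, has paths in $\XX$, and
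equals $w_n$ on $[0,\tau_n]$. It solves \eqref{eqw} up to every $\tau_n$, and
therefore on $[0,T]$.

Put $u=Jw$. The process $R^{-1}u=Uw$ is adapted and has paths in $\XX$, so it is
predictable. The moment bound in Definition \ref{def}(i) follows from
\eqref{moment} by monotone convergence, and Definition \ref{def}(iii) holds by
Proposition \ref{prop:equiv}. Thus $u$ is a strong solution of \eqref{ns}.
\end{proof}

\begin{remark}
The $L^2$ Lipschitz condition \eqref{s3} was used only to obtain \eqref{growth}, so
it can be replaced by that growth bound. The second time derivative of $r$ was not
used.
\end{remark}

\section{Appendix}

We recall two standard facts about the Stokes operator $A$ of the fixed domain
$\OO_0$.

\begin{proposition}\label{prop:lin}
Let $\lambda>0$. Let $g$ and $h=(h_k)$ be progressively measurable processes with
values in $H$ and $\ell^2(V)$, such that $I=\int_0^T(|g|^2+\|h\|^2)\,dt$ is almost
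surely finite.

{\rm(i)} If $\E I<\infty$ and $u_0\in V$, then the equation
$dw+\lambda Aw\,dt=g\,dt+h\,dW$, $w(0)=u_0$, has a unique adapted solution with
paths in $\XX$ and $\E[\sup_{t\le T}\|w\|^2+\int_0^T|Aw|^2dt]<\infty$.

{\rm(ii)} Let $\tau\le T$ be a stopping time. If $w$ is adapted, has paths in $\XX$,
and satisfies $dw=g\,dt+h\,dW$ in $H$ on $[0,\tau]$, then on $[0,\tau]$
\begin{equation}\label{ito}
d\|w\|^2=\big[2(g,Aw)+\|h\|^2\big]\,dt+2\sum_k(\nabla w,\nabla h_k)\,d\beta^k.
\end{equation}
\end{proposition}

\begin{proof}
Part (i) is the linear, additive-noise case of \cite[Theorem 4.2.4]{LR}, for the
Gelfand triplet $D\subset V\subset H$ with duality $\langle g,w\rangle=(g,Aw)$.

Part (ii) is the usual energy formula in that triplet; compare
\cite[Theorem 4.2.5]{LR}. To see it directly, take an orthonormal basis $(\phi_j)$
of $H$ with $A\phi_j=\alpha_j\phi_j$. Apply the scalar It\^o formula to
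$\alpha_j(w,\phi_j)^2$ and sum over $j$. Since $w\in\XX$ and $I<\infty$, dominated
convergence shows that the time integrals converge almost surely and the stochastic
integrals converge in probability, uniformly in time.
\end{proof}

In particular, suppose that $z$ is adapted with paths in $\XX$, that $z(0)=0$, and
that $dz+\lambda Az\,dt=g\,dt+h\,dW$ on $[0,\tau]$. Apply \eqref{ito} and the
inequality $2(g,Az)\le\lambda|Az|^2+\lambda^{-1}|g|^2$. Localizing the stochastic
integral and using Fatou's lemma, we obtain the energy inequality
\begin{equation}\label{energy}
\E\Big[\|z(\tau)\|^2+\lambda\int_0^\tau|Az|^2dt\Big]
\le\E\int_0^\tau\big(\lambda^{-1}|g|^2+\|h\|^2\big)\,dt.
\end{equation}

\end{document}
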